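\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GaL}{\Gamma L}
\newcommand{\F}{\mathbb F}
\newcommand{\CS}{C_{\rm Sp}}
\newcommand{\CU}{C_{\rm U}}
\newcommand{\bH}{\overline H}
\newcommand{\hB}{\widehat B}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem{problem}[lemma]{Problem}
\numberwithin{equation}{section}

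\begin{document}

\title{Neighbour-transitive codes in dual polar graphs\thanks{{\bf Key words:} neighbour-transitive code, completely transitive code, dual polar graph\\
{\bf 2020 Mathematics subject classification:} 05E18, 20B25, 51A50}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{code} is a set of vertices of a graph. It is \emph{neighbour-transitive} if its automorphism group has one orbit on the codewords and one on the vertices at distance $1$ from the code, and \emph{completely transitive} if the same is true at every distance. We classify the neighbour-transitive codes of minimum distance at least $3$ in the non-bipartite dual polar graphs, for every rank and every finite field. Each of them consists of all the generators of a symplectic or unitary space over an extension field, and we determine which of these codes occur. We then show that the completely transitive codes of minimum distance at least $3$ in these graphs form three infinite families, together with one sporadic example of minimum distance $5$. In particular, the only neighbour-transitive perfect single-error-correcting codes in these graphs are the Desarguesian spreads of $W(5,q)$.
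\end{abstract}

\section{Introduction}

Let $\varGamma$ be a finite connected graph with distance function $\partial$. By a \emph{code} in $\varGamma$ we mean a set $C$ of at least two vertices, called \emph{codewords}. The least distance between two codewords is the \emph{minimum distance} $\delta$. We write $C_i$ for the set of vertices whose nearest codeword is at distance $i$. The largest $i$ with $C_i\neq\emptyset$ is the \emph{covering radius} $\rho$. The stabiliser of $C$ in $\Aut(\varGamma)$ is denoted $\Aut(C)$, and codes in the same $\Aut(\varGamma)$-orbit are \emph{equivalent}.

\begin{definition}
For $1\leq i\leq\rho$, a code $C$ is \emph{$i$-neighbour-transitive} if $C_0,\ldots,C_i$ are orbits of $\Aut(C)$. When $i=1$ we call $C$ \emph{neighbour-transitive}, and when $i=\rho$ we call $C$ \emph{completely transitive}.
\end{definition}

Codes in distance-regular graphs go back to Biggs \cite{Biggs} and Delsarte \cite{Delsarte}. Neighbour-transitive codes have been studied in Hamming graphs (see \cite{HP}), Johnson graphs \cite{BDIP,LP,NP} and generalised quadrangles \cite{CHS}. Hawtin and Praeger close their survey \cite{HP} by noting that many other families of distance-transitive graphs remain open. The dual polar graphs are among the classical families. Thas \cite{Thas} found perfect codes in them, and Stanton \cite{Stanton} and Chihara \cite{Chihara} restricted the parameters of any others. Vanhove \cite{Vanhove} studied the complete regularity of partial spreads, and Schmidt and Wei{\ss} \cite{SW} bounded the size of codes. Transitive spreads are treated in \cite{BP}, and groups transitive on all generators in \cite{GGP}. To our knowledge, the neighbour-transitive codes have not been classified in any family of dual polar graphs.

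Let $V$ be a vector space over $F=\F_q$ with a non-degenerate alternating, Hermitian or quadratic form of Witt index $d$. The vertices of its \emph{dual polar graph} are the \emph{generators}, that is, the maximal totally singular subspaces, and $\partial(\alpha,\beta)=d-\dim(\alpha\cap\beta)$. Each hyperplane of a generator lies in exactly $t$ other generators, for some constant $t$. The graph is bipartite when $t=1$, and the remaining graphs are as follows.
\[
\begin{array}{c|ccccc}
\varGamma& DW(2d-1,q)&DH(2d-1,q)&DQ(2d,q)&DQ^-(2d+1,q)&DH(2d,q)\\ \hline
\dim V&2d&2d&2d+1&2d+2&2d+1\\
t&q&q^{1/2}&q&q^2&q^{3/2}
\end{array}
\]
For $q$ even, $DQ(2d,q)\cong DW(2d-1,q)$, and we identify these two graphs. Our examples come from the well-known process of field reduction (see \cite{LV}).

\begin{definition}\label{def:codes}
Let $E=\F_{q^b}$, let $V$ have dimension $2m$ over $E$, and put $d=mb$. Let $\hB$ be a non-degenerate alternating or skew-Hermitian $E$-form on $V$. The $m$-dimensional totally isotropic $E$-subspaces are generators for the $F$-form $B=\Tr_{E/F}\circ\hB$. The code they form is denoted $\CS(m,b,q)$ if $\hB$ is alternating, and $\CU(m,b,q)$ if $\hB$ is skew-Hermitian.
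\end{definition}

The code $\CU(m,b,q)$ with $b$ odd requires $q$ to be a square, and lies in $DH(2d-1,q)$. The others lie in $DW(2d-1,q)$. Our first main result is the following.

\begin{theorem}\label{thm:main}
A code with minimum distance $\delta\geq3$ in a non-bipartite dual polar graph is neighbour-transitive if and only if it is equivalent to one of the following, where $m\geq1$ and $b=\delta$.
\begin{enumerate}[{\rm (1)}]
\item $\CS(m,b,q)$ in $DW(2mb-1,q)$.
\item $\CU(m,b,q)$ in $DW(2mb-1,q)$, with $b$ even and $q$ odd.
\item $\CU(m,b,q)$ in $DH(2mb-1,q)$, with $b$ odd and $q$ a square.
\end{enumerate}
\end{theorem}

The stronger symmetry conditions leave very few codes.

\begin{theorem}\label{thm:ct}
A code with minimum distance $\delta\geq3$ in a non-bipartite dual polar graph is completely transitive if and only if it is equivalent to one of the following.
\begin{enumerate}[{\rm (1)}]
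\item $\CS(1,3,q)$, the Desarguesian spread of $W(5,q)$, with $\rho=1$.
\item $\CU(1,3,q)$ in $DH(5,q)$, with $\rho=2$.
\item $\CS(2,3,q)$ in $DW(11,q)$, with $\rho=3$.
\item $\CS(1,5,2)$, the Desarguesian spread of $W(9,2)$, with $\rho=3$.
\end{enumerate}
It is $2$-neighbour-transitive if and only if it is equivalent to one of the codes in {\rm (2)--(4)}, or to $\CS(m,3,q)$ with $m\geq3$.
\end{theorem}

The case left open by \cite{Chihara,Stanton} is that of perfect single-error-correcting codes in $DW(2d-1,q)$ and $DQ(2d,q)$ with $d+1$ a power of $2$. Such a code has $\delta=3$ and $\rho=1$, so we obtain the following.

\begin{corollary}
A neighbour-transitive perfect single-error-correcting code in a non-bipartite dual polar graph is equivalent to the Desarguesian spread of $W(5,q)$.
\end{corollary}

We do not decide whether perfect codes without this symmetry exist for $d>3$. Our arguments also need $t>1$, which suggests the following.

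\begin{problem}
Classify the neighbour-transitive codes with $\delta\geq3$ in the bipartite dual polar graphs $DQ^+(2d-1,q)$.
\end{problem}

The proofs depend on the classification of finite simple groups through theorems of Hering, of Guralnick, and of Meierfrankenfeld and Stellmacher. Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:orth} eliminates the last three graphs in the table, apart from $DQ(2d,q)$ with $q$ even. Section~\ref{sec:symp} verifies the examples and shows that a certain unipotent group attached to a codeword is non-trivial. Sections~\ref{sec:small} and~\ref{sec:large} treat the cases where this group is small and large, proving Theorem~\ref{thm:main}. Theorem~\ref{thm:ct} is proved in Section~\ref{sec:ct}.

\section{Preliminaries}\label{sec:prelim}

Let $q=p^f$ with $p$ prime, and let $\varGamma$ be a graph in the table, with $d\geq3$. Write $B$ for the sesquilinear form on $V$, which is the polar form in the orthogonal cases. A Hermitian $B$ is rescaled to be skew-Hermitian. A bar denotes the field automorphism attached to a form, and $F_0$ is its fixed field in $F$. Maps act on the right. Every automorphism of $\varGamma$ is induced by a semisimilarity of $V$ \cite[Section 9.4]{BCN}. Generators at distance $d$ are \emph{opposite}.

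Fix a generator $\alpha$, and put $Y=V/\alpha^\perp$ and $N=\alpha^\perp/\alpha$. Each neighbour of $\alpha$ lies \emph{over} a point of $Y$, namely its image in $Y$. There are $t$ neighbours over each point, and exactly one of them is at distance $d-1$ from a given generator opposite $\alpha$. Every vector outside $\alpha^\perp$ lies in $\alpha+\gamma$ for some neighbour $\gamma$.

Let $O$ be the group of isometries that act trivially on $\alpha$, $N$ and $Y$. It acts regularly on the generators opposite $\alpha$. For $u\in O$, the map $u-1$ induces a linear map $u':Y\to N$, and $u\mapsto u'$ is a homomorphism. Let $M$ be its kernel. We identify $a\in M$ with the form $(v,w)\mapsto B(va-v,w)$ on $Y$. Up to sign, the commutator of $u_1,u_2\in O$ is the form
\begin{equation}\label{eq:comm}
(x,y)\mapsto B(xu_1',yu_2')-B(xu_2',yu_1').
\end{equation}
If $N=0$ then $O=M$. This group consists of all symmetric forms on $Y$ when $V$ is symplectic, and of all Hermitian forms when $V$ is unitary.

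\begin{hypothesis}\label{hyp}
The code $C$ is neighbour-transitive with $\delta\geq3$, and $\alpha\in C$. The group $G$ consists of all semisimilarities preserving $C$, so it contains the scalars. We put $H=G_\alpha$, $U=G\cap O$ and $A=A_\alpha=G\cap M$, and write $\bH$ for the group induced by $H$ on $Y$.
\end{hypothesis}

This hypothesis is in force until the end of Section~\ref{sec:large}, except in Lemma~\ref{lem:examples}. The first assertion below is standard; compare \cite[Lemma 6.3]{CHMS} and \cite{HP}.

\begin{lemma}\label{lem:local}
The group $H$ is transitive on the neighbours of $\alpha$, and on the non-zero vectors of $Y$ and of $\alpha$. It fixes no generator opposite $\alpha$. The intersection of all codewords is zero.
\end{lemma}

\begin{proof}
Each vertex of $C_1$ is adjacent to only one codeword, which gives the first claim. So $H$ is transitive on the points of $Y$, equivalently on the hyperplanes of $\alpha$, and hence also on the points of $\alpha$. Since $H$ contains the scalars, it is transitive on the non-zero vectors of both spaces. As $t>1$, a generator opposite $\alpha$ is at distance $d-1$ from some but not all neighbours of $\alpha$, so it is not fixed by $H$. Finally, the intersection of the codewords is a proper $H$-invariant subspace of $\alpha$.
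\end{proof}

\begin{lemma}\label{lem:residue}
Let $\beta\in C$ with $\partial(\alpha,\beta)=\delta$, and let $W=\alpha\cap\beta$. The codewords containing $W$ give pairwise opposite generators of $W^\perp/W$, and there are at most $q^{\delta-1}t+1$ of them. If $\delta=d$ then $t$ divides $|C|-1$.
\end{lemma}

\begin{proof}
The first claim is the minimality of $\delta$. A non-trivial coset of $\alpha^\perp/W$ in $W^\perp/W$ contains $q^{\delta-1}t$ singular vectors, and each generator opposite $\alpha/W$ contains one of them. This gives the bound. If $\delta=d$, sort the codewords other than $\alpha$ according to which of the $t$ neighbours over a fixed point is nearest. The stabiliser in $H$ of that point permutes the $t$ classes transitively.
\end{proof}

Since $|Y|=p^n$ with $n=df\geq3$, Hering's theorem takes the following form.

\begin{theorem}[Hering; see {\cite[Appendix 1]{Liebeck}}]\label{thm:hering}
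One of the following holds.
\begin{enumerate}[{\rm (a)}]
\item $\bH\leq\GaL_1(K)$, where $K$ is a field of order $q^d$ identified with $Y$.
\item $\bH$ has a quasisimple normal subgroup $X$ that is transitive on $Y\setminus\{0\}$. It is $\SL_k(s)$, $\Sp_k(s)'$ or $G_2(s)'$ (with $k=6$, $p=2$), where $s^k=p^n$; or $A_7$, with $p^n=2^4$; or $\SL_2(13)$, with $p^n=3^6$.
\item $p^n=3^4$, and $\bH$ has a normal subgroup $X$ that is either $\SL_2(5)<\SL_2(9)$ or an absolutely irreducible group $2^{1+4}_-<\Sp_4(3)$.
\end{enumerate}
\end{theorem}

If $q^d\neq64$, Zsigmondy's theorem gives a prime $r>n$ that divides $p^n-1$ but no $p^i-1$ with $0<i<n$. We fix a subgroup $R\leq H$ of order $r$. The $r$-elements of $H$ are isometries, and $R$ is irreducible on $Y$ over $\F_p$.

In case (a) put $T=\bH\cap K^*$, whose index in $K^*$ divides $n$. Either $T$ contains the image of $R$, or $q^d=64$ and $|T|\in\{21,63\}$. It follows that $F\subseteq K$. In case (b) the perfect group $X$ is $F$-linear, so $F\subseteq\End_X(Y)$.

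\section{Orthogonal and odd-dimensional unitary spaces}\label{sec:orth}

We first remove a small configuration.

\begin{lemma}\label{lem:L32}
If $(d,q)=(3,2)$ then $\bH\neq\SL_3(2)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Here $t\in\{2,4\}$, and Lemma~\ref{lem:residue} shows that $|C|-1$ is a multiple of $t$ not exceeding $4t$. The kernel of $G$ on $C$ therefore fixes three pairwise opposite generators, so $Y$ is self-dual as a module for it. Its image in $\bH$ is thus a proper normal subgroup, and so is trivial. Hence $G$ induces a transitive group on $C$ whose point stabiliser has quotient $\SL_3(2)$. In particular $|C|\in\{9,13,17\}$. The transitive groups of these degrees with order divisible by $7$ are $\SL_2(8)$, ${\rm P\Gamma L}_2(8)$ and the alternating and symmetric groups. None of them has such a point stabiliser.
\end{proof}

In the next lemma we allow $\varGamma=DQ(2d,q)$ with $q$ even.

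\begin{lemma}\label{lem:onto}
If $N\neq0$, then $\{yu'\mid u\in U\}=N$ for every non-zero $y\in Y$.
\end{lemma}

\begin{proof}
Put $Z=V/\alpha$, and let a star denote the $\F_p$-dual. By Lemma~\ref{lem:local}, $H$ is transitive on $Z\setminus N$, so it has one more orbit on $Z$ than on $N$. A group has equally many orbits on a finite module and on its dual. Now $Z^*$ has the submodule $Y^*$, which contains at least two orbits, and $Z^*/Y^*=N^*$. Counting orbits, we find that for each non-zero $\nu\in N^*$ the stabiliser $H_\nu$ is transitive on $\nu$, regarded as a coset of $Y^*$.

Let $H^0=C_H(N)$. The kernel of $H^0$ on $Y$ is $U$, and $H/H^0$ embeds in $\GaL_1(q)$ or $\GaL_1(q^2)$. We claim that $H^0$ is irreducible on $Y$ over $\F_p$. If $q^d\neq64$ then $R\leq H^0$. If $q^d=64$ then $|H:H^0|$ divides $60$, so the $H^0$-orbits on non-zero vectors have length $21$ or $63$. Either way the claim follows.

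Consequently $[z,U]$ is $0$ or $Y^*$ for each $z\in Z^*\setminus Y^*$. The lemma says that it is always $Y^*$. Suppose instead that $U$ fixes some such $z$, and let $\nu=z+Y^*$. Then $H_\nu/U$ acts transitively on $\nu$.

Suppose that $H^0/U$ has a non-trivial soluble normal subgroup. Being irreducible, it then has a non-trivial characteristic $p'$-subgroup $S$. As $C_{Y^*}(S)=0$, the group $S$ fixes exactly one element of $\nu$. This element is fixed by $H_\nu$, a contradiction.

By Theorem~\ref{thm:hering}, we are therefore in case (b), with $X$ simple and contained in $H^0/U$. The $X$-orbits on $\nu$ have equal length, which is a power of $p$. This length is not $1$, since $X$ acts non-trivially on $Y^*$. By Guralnick \cite{Guralnick}, a non-abelian simple group with a proper subgroup of index $p^a$ is one of the following: $A_{p^a}$; ${\rm PSL}_j(l)$ with $p^a=(l^j-1)/(l-1)$; ${\rm PSL}_2(11)$ or $M_{11}$ with $p^a=11$; $M_{23}$ with $p^a=23$; or ${\rm PSp}_4(3)$ with $p^a=27$. For our simple groups $X$ this leaves $\SL_3(2)$ and $\SL_4(2)$. The first is excluded by Lemma~\ref{lem:L32}. The second fixes an element of $\nu$, because $H^1(\SL_4(2),\F_2^4)=0$.
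\end{proof}

Lemma~\ref{lem:onto} has the following consequence, for any subspace $D\leq Y$ and any non-zero $\nu\in N^*$:
\begin{equation}\label{eq:dual}
\text{every $\F_p$-linear functional on $D$ has the form $y\mapsto\nu(yu')$ with $u\in U$.}
\end{equation}
Indeed, these functionals form a group with trivial annihilator in $D$.

\begin{corollary}\label{cor:even}
If $V$ is symplectic and $q$ is even, then $|A|\geq q^d$ and $A$ contains a form that is not alternating.
\end{corollary}

\begin{proof}
Work in $DQ(2d,q)$. There \eqref{eq:dual} gives $|U|\geq q^d$, and Lemma~\ref{lem:onto} shows that $U$ moves some neighbour of $\alpha$. In the symplectic model $U=A$, and an alternating form in $M$ fixes every neighbour of $\alpha$.
\end{proof}

\begin{proposition}\label{prop:orth}
The graph $\varGamma$ is not $DQ^-(2d+1,q)$, $DH(2d,q)$, or $DQ(2d,q)$ with $q$ odd.
\end{proposition}

\begin{proof}
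In these cases $B$ induces a non-degenerate form on $N$, and $\dim N\in\{1,2\}$. Take $W$ as in Lemma~\ref{lem:residue}, and put $D=W^\perp/\alpha^\perp$, of dimension $\delta$. The group $U_1$ induced by $U$ on $W^\perp/W$ is semiregular on the generators opposite $\alpha/W$. Hence $|U_1|\leq q^{\delta-1}t\leq q^{\delta+1}$.

By \eqref{eq:dual}, there are at least $q^\delta$ maps $u'|_D$. We obtain a contradiction by finding $q^2$ commutators that restrict to different forms on $D$. Choose $u\in U$ with $u'|_D\neq0$, and let $D_0$ be the kernel of $u'|_D$. For $v\in U$, $x\in D_0$ and $y\in D$, formula \eqref{eq:comm} gives $[u,v]$ the value $\pm B(xv',yu')$ at $(x,y)$.

If $u'|_D$ has rank $2$, fix a non-zero $x\in D_0$, which exists as $\delta\geq3$. By Lemma~\ref{lem:onto}, $xv'$ takes all $q^2$ values in $N$, and these give different functions of $y$. If $u'|_D$ has rank $1$, fix $y$ with $yu'\neq0$. By \eqref{eq:dual}, we obtain at least $|D_0|\geq q^2$ different functions of $x$.
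\end{proof}

\section{Symplectic and even-dimensional unitary spaces}\label{sec:symp}

From now on $N=0$, so that $t=|F_0|$. For non-zero $y\in Y$, let $\Phi_y$ be the set of isotropic vectors in the coset $y$, taken modulo $\alpha\cap y^\perp$. Its elements correspond to the neighbours of $\alpha$ over $\langle y\rangle$. It is an affine line over $F_0$, in which the difference of $v_1$ and $v_2$ is $B(v_1-v_2,v_2)$. A form $\omega\in M$ acts on $\Phi_y$ as translation by $\omega(y,y)$.

We begin with the examples.

\begin{lemma}\label{lem:examples}
For $b\geq3$, the codes listed in Theorem~\ref{thm:main} are neighbour-transitive and have minimum distance $b$.
\end{lemma}

\begin{proof}
Two codewords meet in an $E$-subspace, and this can have $E$-codimension $1$, so $\delta=b$. The isometry group of $\hB$ is transitive on the code, and its stabiliser of $\alpha$ induces $\GL_m(E)$ on $Y$. This stabiliser contains the forms $\Tr_{E/F}\circ\widehat\omega$, where $\widehat\omega$ is any symmetric or Hermitian $E$-form on $Y$, as appropriate. For $y\neq0$, the values $\widehat\omega(y,y)$ fill the fixed field of the bar in $E$. In each listed case, $\Tr_{E/F}$ maps this field onto $F_0$. So the stabiliser is transitive on the neighbours of $\alpha$.
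\end{proof}

For the rest of this section, assume that $V$ is unitary or $q$ is odd. Then $q\geq3$, and each non-zero $\omega\in M$ gives a non-zero $F_0$-quadratic form $y\mapsto\omega(y,y)$. We use the following fact, which for $k\geq3$ is Chevalley's theorem.
\begin{equation}\label{eq:const}
\begin{minipage}{0.85\textwidth}
A quadratic form that is constant on the non-zero vectors of $F_0^k$ is zero, provided that $k\geq3$, or that $k=2$ and $|F_0|>2$.
\end{minipage}
\end{equation}
In particular, a group of isometries that is transitive on $Y\setminus\{0\}$ centralises no non-zero element of $M$.

We also need the forms fixed by $R$. Identify $Y$ with the field $K=\F_p[R]$ of order $q^d$. A non-zero $R$-invariant form is non-degenerate. Its adjoint map is an involution of $K$ that extends the bar on $F$, and we denote it by a bar too. So $C_M(R)\neq0$ only if $d$ is even in the symplectic case, or odd in the unitary case. Writing $K_0$ for the subfield of order $q^{d/2}$, we then have $C_M(R)=M_0$, where
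\[
M_0=\{\,(x,y)\mapsto\Tr_{K/F}(cx\bar y)\mid c\in K_0\,\}.
\]
When $q^d=64$, we have $(d,q)=(3,4)$, and the Hermitian forms on $K=\F_{64}$ are
\[
\Tr_{K/F}\big(x(cy^8+ey^2+e^{32}y^{32})\big),\qquad c\in\F_8,\ e\in K.
\]
We let $M_0$ be the subgroup with $e=0$. An element $\tau\in K^*$ of order $7$ acts on these forms by
\begin{equation}\label{eq:64}
(c,e)\mapsto(c\tau^{-2},e\tau^{-3}).
\end{equation}

\begin{lemma}\label{lem:nontrivial}
The group $A$ is non-trivial.
\end{lemma}

\begin{proof}
Suppose that $A=1$. A $p'$-subgroup $S\leq H$ with $C_M(S)=0$ fixes exactly one generator opposite $\alpha$. By Lemma~\ref{lem:local}, no such $S$ is normal in $H$. The kernel of $H$ on $Y$ embeds in $F_0^*$ and acts on $M$ by scalars, so it is trivial. We identify $H$ with $\bH$.

Call $h\in H$ \emph{special} if it has multiplier $1$ and its field automorphism is trivial on $F_0$. A special element $h$ fixing $y$ translates $\Phi_y$ by
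\[
\varphi_h(y)=B(vh-v,v),\qquad\text{where $v\in y$ is isotropic.}
\]
This is a homomorphism in $h$. It is also an $F_0$-quadratic form in $y\in C_Y(h)$, as one sees by taking $v$ in a fixed generator opposite $\alpha$. For an isometry $h$, the formula holds for any $v\in y$. Moreover,
\begin{equation}\label{eq:van}
\text{$\varphi_h(y)=0$ if $h$ is an isometry of order $p\leq3$ and $y\in C_Y(h)\cap Y(h-1)$.}
\end{equation}
To see this, take $v=w(h-1)$. Then $\varphi_h(y)=-B(w(h-1)^3h^{-1},w)=0$.

Fix $y\neq0$. The group $H_y$ induces a transitive subgroup of ${\rm A\Gamma L}_1(F_0)$ on $\Phi_y$. As $|\Aut(F_0)|<|F_0|$, this subgroup contains a non-trivial translation. So there is a special $p$-element $g\in H_y$ with $\varphi_g(y)\neq0$. We now work through Theorem~\ref{thm:hering}.

\smallskip\noindent\emph{Case} (a). The normal $p'$-subgroup $T$ must centralise a non-zero form. By \eqref{eq:64}, $q^d\neq64$, so this form lies in $M_0$. Hence $\tau\bar\tau\in F_0$ for all $\tau\in T$, and
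\[
\frac{q^{d/2}-1}{|F_0|-1}\leq|K^*:T|\leq df.
\]
Given the parity of $d$, this forces $(d,q)=(4,3)$. But then $p$ does not divide $|H|$, although $g\neq 1$.

\smallskip\noindent\emph{The exceptional groups.} If $X=2^{1+4}_-$ then $X=[X,R]$ consists of isometries. Its only invariant bilinear forms on $Y$ are alternating, so $C_M(X)=0$, a contradiction.

If $X$ is $\SL_2(5)$ or $\SL_2(13)$, then $|H:X|$ is a power of $2$, so $g$ is an element of $X$ of order $3$. In the first case $g$ is a transvection of $\F_9^2$. In the second it fixes exactly $8$ non-zero vectors of $Y$, so it has two Jordan blocks of size $3$. In both cases $C_Y(g)\leq Y(g-1)$, contrary to \eqref{eq:van}.

Suppose that $X=\SL_3(3)$, so that $d=\delta=3$. Since $C_M(X)=0$, a generator opposite $\alpha$ and fixed by $X$ would be unique, and so fixed by $H$. Hence $X$ fixes no codeword other than $\alpha$. As $|C|-1\leq27$, the other orbits have length $13$ or $26$. Then $3$ does not divide $|C|-1$, contrary to Lemma~\ref{lem:residue}.

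\smallskip\noindent\emph{The remaining groups.} Now $X$ is $\SL_k(s)$, $\Sp_k(s)$ or $G_2(s)$, with $s\geq3$, and it consists of isometries. We first show that $\varphi_h(y)=0$ for all $h\in X_y$. The group $X_y$ is perfect unless $X$ is $\Sp_4(3)$ or $\SL_2(s)$, so only these two need attention.

If $X=\Sp_4(3)$ then $X_y$ is generated by transvections $h$. By \eqref{eq:van}, $\varphi_h$ vanishes on the centre $Y(h-1)$. The centraliser of $h$ in $X$ is transitive on the other vectors of the $3$-space $C_Y(h)$, so $\varphi_h$ is constant on them. By \eqref{eq:const}, this constant is zero.

If $X=\SL_2(s)$ then $X_y=\{h_c\mid c\in\F_s\}$ is a group of transvections, and \eqref{eq:van} applies when $p\leq3$. Let $p\geq5$ and write $s=p^e$, where $e\geq2$ because $d\geq3$. Suppose that $c\mapsto\varphi_{h_c}(y)$ is non-zero. After composing with a suitable $\F_p$-functional, it becomes $c\mapsto\Tr_{\F_s/\F_p}(\kappa c)$ with $\kappa\neq0$. Conjugation in $X$ gives $\varphi_{h_1}(\lambda y)=\varphi_{h_{\lambda^{-2}}}(y)$ for $\lambda\in\F_s^*$. So $\psi(\lambda)=\Tr_{\F_s/\F_p}(\kappa\lambda^{-2})$, with $\psi(0)=0$, is an $\F_p$-quadratic form on $\F_s$. Then $\sum_\lambda\lambda^2\psi(\lambda)=0$, since the summand has degree $4<e(p-1)$ in $e$ coordinates over $\F_p$. Expanding the trace shows that the same sum is $-\kappa$, a contradiction.

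It follows that each $X$-orbit on $\bigcup_z\Phi_z$ meets every $\Phi_z$ exactly once. These orbits therefore form an affine line over $F_0$, and every element of $Xg$ translates this line by $\varphi_g(y)$. Hence
\begin{equation}\label{eq:coset}
\varphi_h(z)=\varphi_g(y)\neq0\qquad\text{for all $h\in Xg$ and all non-zero $z\in C_Y(h)$.}
\end{equation}
Modulo $X$, the normaliser of $X$ in $\GaL_k(s)$ is a split extension of a cyclic $p'$-group by $\Aut(\F_s)$. So $Xg$ contains a conjugate $h$ of a field automorphism of $\F_s^k$. This automorphism fixes $F_0$, so $\dim_{F_0}C_Y(h)\geq k$. By \eqref{eq:const} and \eqref{eq:coset}, $k=2$ and $|F_0|=2$.

Thus $V$ is unitary and $d$ is even. A Sylow $r$-subgroup $S$ of $X$ then has $C_M(S)=0$, so $N_H(S)$ fixes a generator $\beta$ opposite $\alpha$. By the Frattini argument, $Xg$ contains a $p$-element $h$ of $N_H(S)$. This element fixes a non-zero vector $v\in\beta$. Hence $\varphi_h(v+\alpha)=0$, contrary to \eqref{eq:coset}.
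\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $|A|<q^d$. Then $\bH\leq\GaL_1(K)$, $|A|=q^{d/2}$, and every non-zero form in $A$ is non-degenerate. If $V$ is unitary then $d$ is odd, and if $V$ is symplectic then $d$ is even. If $q^d\neq64$ then $A=M_0$.
\end{lemma}

\begin{proof}
First let $q^d\neq64$. Since $|A|<p^n$, every $r$-element of $H$ centralises $A$. In cases (b) and (c) of Theorem~\ref{thm:hering}, $X$ lies in the subgroup of $\bH$ generated by the $r$-elements. So $X$ preserves a non-zero form in $A$. We have seen that this is impossible if $X$ is transitive or $X=2^{1+4}_-$. The group $\SL_2(5)$ has two orbits of length $40$, whereas a non-degenerate quadratic form on $\F_3^4$ has $20$ or $32$ non-zero zeros. So case (a) holds, and $0\neq A\leq M_0$.

Identify $M_0$ with $K_0$. As $\bH$ is transitive on $K^*$ and the norm map onto $K_0^*$ is surjective, $H$ is transitive on the $1$-dimensional $F_0$-subspaces of $K_0$. So $A$ meets each of them in the same number $p^c$ of elements, and
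\[
(|A|-1)(|F_0|-1)=(|K_0|-1)(p^c-1).
\]
There is more than one such subspace, so $|A|>p^c$. If $p^c<|F_0|$, reduction modulo $p^{c+1}$ gives $1\equiv1-p^c$, which is false. Hence $A=M_0$.

Now let $(d,q)=(3,4)$. In case (b) we would have $X=\SL_3(4)$. This group has no non-trivial $\F_2$-module of order less than $64$, so it would centralise $A$, which is impossible. So (a) holds. By \eqref{eq:64}, $|A|\equiv1\pmod7$, and thus $|A|=8$. Since $\delta=d$, a non-identity element of $A$ maps any other codeword to an opposite generator, so its form is non-degenerate.
\end{proof}

\section{The case $|A|<q^d$}\label{sec:small}

By Corollary~\ref{cor:even}, Lemma~\ref{lem:small} applies throughout this section. Put $Q=|A|=q^{d/2}$. Every non-identity $a\in A_\alpha$ satisfies $[V,a]=\alpha$. The argument for odd $p$ is in the spirit of the work of Hering and Ostrom on groups generated by shears.

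\begin{proposition}\label{prop:small}
If $|A|<q^d$ then $C$ is equivalent to $\CU(1,d,q)$, and this code is as in Theorem~\ref{thm:main}{\rm (2)} or {\rm (3)}.
\end{proposition}

\begin{proof}
It suffices to show that $A=M_0$ and that $C=\{\alpha\}\cup\beta^A$ for some $\beta$ opposite $\alpha$. Indeed, $\CU(1,d,q)$ has this form, and such a set is determined up to isometry by $Y$ and $M_0$. The conditions on $d$ and $q$ then come from Lemma~\ref{lem:small}.

\smallskip\noindent\emph{Suppose that $p=2$.} Then $V$ is unitary and $d$ is odd. Let $G_0$ be the group of isometries in $G$. The order of $(H\cap G_0)/A$ divides $d(q^d-1)$, and $N_G(A)=H$. So the Sylow $2$-subgroups of $G_0$ are the groups $A_\beta$ with $\beta\in C$. They are elementary abelian of order $Q\geq8$, and any two intersect trivially. By Suzuki's theorem on groups with independent Sylow $2$-subgroups \cite{Suzuki}, the group $J$ that they generate satisfies $J/J_0\cong\SL_2(Q)$, where $J_0$ is its largest normal subgroup of odd order.

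The group $J_0$ is generated by its centralisers of the involutions of $A$. So it normalises $A$, and hence centralises $A$. Thus $J_0$ is central in $J$. Since $J$ is generated by involutions and $\SL_2(Q)$ has trivial Schur multiplier, $J\cong\SL_2(Q)$. Therefore $|C|=Q+1$, and $A$ is regular on $C\setminus\{\alpha\}$. For $\beta\in C\setminus\{\alpha\}$, the group $\langle A_\alpha,A_\beta\rangle$ is transitive on $C$ and fixes $\alpha\cap\beta$ pointwise. So $\alpha\cap\beta=0$, by Lemma~\ref{lem:local}.

It remains to show that $A=M_0$ when $q^d=64$. Let $V_0$ be a simple $\F_2J$-submodule of $V$. It is non-trivial, since $C_V(J)$ lies in every codeword. Also $[V_0,A,A]=0$, so Steinberg's tensor product theorem shows that $V_0$ is the natural module for $\SL_2(8)$. An element of order $7$ in $N_J(A)$ that acts as $\tau\in K^*$ on $Y$ therefore acts on $A$ with the conjugates of $\tau^{-2}$ as its eigenvalues. As $\tau^{-3}$ is not one of these, \eqref{eq:64} gives $A=M_0$.

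\smallskip\noindent\emph{Suppose that $p$ is odd.} Then $A=M_0$ and $Q\geq9$. An element of order $p$ in $\GaL_1(K)$ has Jordan blocks of size $p\geq3$. Hence every isometry $a\in H$ with $(a-1)^2=0$ lies in $A$. Applying this at each codeword, we see that $A_\alpha$ is semiregular on $C\setminus\{\alpha\}$.

Take $\beta$ and $W$ as in Lemma~\ref{lem:residue}, and write $W^\perp/W=\beta/W\oplus\alpha/W$. We use repeatedly that two codewords containing $W$ are equal if their images in $W^\perp/W$ meet non-trivially. The groups $A_\alpha$ and $A_\beta$ act faithfully on this space, as the matrices
\[
u_x=\begin{pmatrix}1&x\\0&1\end{pmatrix}\quad(x\in\mathcal A),\qquad
\ell_y=\begin{pmatrix}1&0\\y&1\end{pmatrix}\quad(y\in\mathcal B).
\]
Here $\mathcal A$ and $\mathcal B$ are additive groups of order $Q$ whose non-zero elements are invertible. We claim that $y^{-1}\in\mathcal A$ for all non-zero $y\in\mathcal B$.

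Use $y$ to identify $\alpha/W$ with $\beta/W$, so that $y=1$, and put $\ell=\ell_1$. Write $[z]$ for the graph of a matrix $z$. Then $[x]=\beta^{u_x}$ and $[\pm1]=\alpha^{\ell^{\pm1}}$ are codewords. If some $x\in\mathcal A$ has eigenvalue $1$, then $[x]=[1]$ and the claim holds. So suppose that no non-zero $x\in\mathcal A$ has an eigenvalue in $\F_p$.

Let $p=3$, and suppose that $x\in\mathcal A$ has an eigenvalue $\lambda$ with $\lambda^2=-1$. Both $[x]^\ell=[x(1+x)^{-1}]$ and $[-1-x]$ are codewords. The difference of the two matrices is $(x^2+1)(1+x)^{-1}$, which is singular. Hence $x^2=-1$. This cannot hold for every non-zero $x\in\mathcal A$, since for independent $x_1,x_2$ the identity $(x_1+x_2)^2+(x_1-x_2)^2=2x_1^2+2x_2^2$ would give $-2=-4$.

We may therefore choose $x\in\mathcal A$ with an eigenvalue $\lambda\neq0$ such that $\lambda^2\neq-1$ if $p=3$. The group $\langle u_x,\ell\rangle$ acts on $W^\perp/W$ as a subgroup of $\SL_2(\F_p[x])$. Substitute $\lambda$ for $x$. By Dickson's theorem \cite[Theorem 2.8.4]{Gorenstein}, the image is all of $\SL_2(\F_p(\lambda))$. (Its one exception, a group $\SL_2(5)<\SL_2(9)$, requires $\lambda^2=-1$: for the other generators $\lambda$ of $\F_9$, one of $u_x^{\pm1}\ell$ has image of order $8$.)

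Given a non-zero $e\in\F_p(\lambda)$, choose $g\in\langle u_x,\ell\rangle$ with image ${\rm diag}(e^{-1},e)$. The lower left entry of $g$ is singular, so $\alpha^g=\alpha$ and this entry is zero. Hence $u_x^g\in A_\alpha$, which gives an element of $\mathcal A\cap\F_p[x]$ with image $\lambda e^2$. Every element of a finite field is a sum of two squares. So some element of $\mathcal A\cap\F_p[x]$ has image $1$, and thus has eigenvalue $1$. This contradiction proves the claim.

By counting, inversion is a bijection from $\mathcal B\setminus\{0\}$ to $\mathcal A\setminus\{0\}$. So
\[
\Lambda(\alpha,\beta):=\{\alpha\}\cup\beta^{A_\alpha}=\{\beta\}\cup\alpha^{A_\beta}.
\]
For non-zero $x\in\mathcal A$, put $w_x=u_x\ell_{x^{-1}}^{-1}u_x$, and fix one such $x_0$. The isometry $w_{x_0}^{-1}w_x$ lies in $H$, fixes $W$ pointwise, and acts as $x_0^{-1}x$ on $\alpha/W$. This gives $Q-1>d$ different linear maps of $\alpha$. But the isometries in $H$ act on $\alpha$ as a subgroup of $\GaL_1(q^d)\cap\GL_d(q)$, in which a non-zero vector has a stabiliser of order at most $d$. Hence $W=0$, and any two codewords are opposite.

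The group $\langle A_\alpha,A_\beta\rangle$ is $2$-transitive on $\Lambda(\alpha,\beta)$. So these sets are the lines of a linear space on $C$, each of size $Q+1$. If there were more than one line then $|C|\geq Q^2+Q+1$, whereas Lemma~\ref{lem:residue} gives $|C|\leq Q^2+1$. Thus $C=\Lambda(\alpha,\beta)$.
\end{proof}

\section{The case $|A|\geq q^d$}\label{sec:large}

An elementary abelian $p$-subgroup $P$ of $\GL(V)$ is a \emph{best offender} if $|P_1||C_V(P_1)|\leq|P||C_V(P)|$ for all $P_1\leq P$. It is \emph{quadratic} if $[V,P,P]=0$. We use the following part of \cite[Theorem 2]{MS}.

\begin{theorem}[Meierfrankenfeld and Stellmacher]\label{thm:FF}
Let $J\neq1$ be a finite group with a faithful simple $\F_pJ$-module $V$. If $J$ is generated by quadratic best offenders, then one of the following holds, where $s$ is a power of $p$.
\begin{enumerate}[{\rm (1)}]
\item $J$ is $\Sp_{2m}(s)$ with $m\geq1$, or $\SU_k(s)$ with $k\geq4$, on its natural module.
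\item $J$ is an orthogonal group of dimension at least $4$ on its natural module, or ${\rm Spin}_7(s)$ on its spin module.
\item $p=2$, and $J=G_2(s)$ on its module of order $s^6$.
\item $p=2$, and $J$ is an alternating or symmetric group on its natural module.
\item $V$ is the natural module of $\SL_k(s)$ with $k\geq3$, its exterior square with $k\geq5$, or a half-spin module of ${\rm Spin}_{10}^+(s)$.
\item $J=3.A_6$ and $|V|=2^6$, or $J=A_7$ and $|V|=2^4$.
\end{enumerate}
\end{theorem}

Assume now that $|A|\geq q^d$, and put $J=\langle A_\beta\mid\beta\in C\rangle$, a normal subgroup of $G$. As $H$ is irreducible on $\alpha$ and on $Y$, we have $[V,A]=C_V(A)=\alpha$.

\begin{lemma}\label{lem:FF}
The $\F_pJ$-module $V$ is simple, and $A$ is a quadratic best offender.
\end{lemma}

\begin{proof}
A non-zero $\F_pG$-submodule meets $C_V(A)=\alpha$ non-trivially. So it contains $\alpha$, and hence every codeword, and therefore equals $V$. By Clifford's theorem, $V$ is a direct sum of homogeneous $J$-components. These are permuted by $H$. Moreover, $\alpha=C_V(A)$ is the direct sum of its intersections with them, and each intersection is non-zero. As $H$ is transitive on $\alpha\setminus\{0\}$, there is only one component.

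Write $V=V_0\otimes_EE^j$, with $V_0$ simple and $E=\End_J(V_0)$. Then $\alpha=\alpha_0\otimes E^j$, where $\alpha_0=C_{V_0}(A)=[V_0,A]$. Some non-zero vector of $\alpha$ lies in a simple $J$-submodule, so by transitivity they all do. If $j\geq2$, this forces $\dim_E\alpha_0=1$, and so $\dim_EV_0=2$. Then $|A|\leq|E|<|\alpha|$, a contradiction. So $V$ is simple.

The subgroups $P\leq A$ that maximise $|P||C_V(P)|$ are closed under products, so there is a largest one, $P_0$. It is normal in $H$, so $C_V(P_0)$ is $\alpha$ or $V$. In either case $|A||\alpha|\geq|P_0||C_V(P_0)|$, since $|A|\geq|V:\alpha|$. Hence $A$ is a best offender, and it is clearly quadratic.
\end{proof}

\begin{proposition}\label{prop:large}
If $|A|\geq q^d$ then $C$ is one of the codes in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Let $E=\End_J(V)$. This is a field containing $F$, of degree $b$ say. Taking adjoints with respect to $B$ gives an automorphism of $E$ that extends the bar on $F$. Thus $B=\Tr_{E/F}\circ\hB$ for a non-degenerate $J$-invariant form $\hB$, which is alternating or skew-Hermitian. Each codeword $\beta=[V,A_\beta]$ is an $E$-subspace, and so is totally isotropic for $\hB$. In particular $\dim_EV=2m$, where $d=mb$.

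Apply Theorem~\ref{thm:FF}. The modules in (5) are not self-dual over $\F_p$. In (6), either $\dim_EV=3$ or $|V|<64$. So these cases do not occur. The $J$-invariant $\F_p$-bilinear forms on $V$ make up a $1$-dimensional $E$-space. Hence $\hB$ is skew-Hermitian if $J=\SU_k(s)$, and alternating in all the other cases.

In case (4), a $3$-cycle $g$ has ${\rm rank}(g-1)=2$, so it moves each generator a distance of at most $2$. It therefore fixes every codeword. Then the alternating group fixes $\alpha$, although it is irreducible on $V$.

In case (3), $m=3$. By the Borel--Tits theorem \cite{BT}, $H$ normalises a proper parabolic subgroup of $J$ whose unipotent radical contains $A$. The fixed space of this radical is an $H$-invariant subspace of $\alpha$ of $E$-dimension $1$ or $2$. This contradicts Lemma~\ref{lem:local}.

Next we observe that if $V$ is symplectic and $p=2$, then $J$ preserves no quadratic form $\kappa$ that has polar form $B$ and vanishes on $\alpha$. Otherwise $B(va-v,v)=\kappa(va)-\kappa(v)=0$ for all $a\in A$ and $v\in V$, contrary to Corollary~\ref{cor:even}.

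In case (2), $\hB$ is both symmetric and alternating, so $p=2$. It is the polar form of a $J$-invariant $E$-quadratic form $\widehat\kappa$. The zeros of $\widehat\kappa$ in $\alpha$ form an $H$-invariant set, which contains a non-zero vector as $m\geq2$. So $\widehat\kappa$ vanishes on $\alpha$, and $\kappa=\Tr_{E/F}\circ\widehat\kappa$ contradicts the observation.

This leaves case (1). If $J$ is unitary and both $b$ and $q$ are even, let $E_0$ be the subfield of index $2$ in $E$. Then $\kappa(v)=\Tr_{E_0/F}\hB(v,v)$ contradicts the observation. In the remaining cases, $J$ is transitive on the $m$-dimensional totally isotropic $E$-subspaces, so $C$ consists of all of them. Hence $C$ is one of the listed codes, and $b=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The listed codes are neighbour-transitive by Lemma~\ref{lem:examples}. Conversely, $\delta\geq3$ implies $d\geq3$, so Hypothesis~\ref{hyp} holds. Proposition~\ref{prop:orth} reduces us to $N=0$, and Propositions~\ref{prop:small} and~\ref{prop:large} complete the proof.
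\end{proof}

\section{Completely transitive codes}\label{sec:ct}

Let $C$ be a code from Theorem~\ref{thm:main}, and keep the notation of Hypothesis~\ref{hyp}. Fix a codeword $\alpha'$ opposite $\alpha$ and identify it with $Y$. For an $F$-subspace $D\leq\alpha'$, put
\[
\gamma_D=D\oplus(\alpha\cap D^\perp).
\]
The vertices at distance $i$ from $\alpha$ are the images $\gamma_D^a$, where $\dim D=i$ and $a\in M$. Such a vertex determines, and is determined by, $D$ and the restriction of the form $a$ to $D$. Let $\widehat M$ be the group of $E$-linear elements of $M$.

To separate orbits we use invariants, as in \cite[Lemma 2.2]{CHMS}. An \emph{$E$-point} is a $1$-dimensional $E$-subspace. The isotropic $E$-points are the minimal non-zero intersections of codewords, so $G$ permutes them. Hence the $E$-dimension $\iota(\gamma)$ of the largest $E$-subspace of a generator $\gamma$ is $G$-invariant. If $D$ contains no $E$-point, then $\iota(\gamma_D)=m-\dim_E(ED)$.

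\begin{lemma}\label{lem:b4}
If $b\geq4$ and $C$ is $2$-neighbour-transitive, then $C=\CS(1,5,2)$. This code is completely transitive, with $\rho=3$.
\end{lemma}

\begin{proof}
Every vertex at distance $2$ from $\alpha$ lies in $C_2$. If $m\geq2$, the vertices $\gamma_D$ with $\dim D=2$ take both values $m-1$ and $m-2$ of $\iota$. So $m=1$.

Now $\bH\leq\GaL_1(E)$. For $\CS(1,b,q)$ this holds because a Desarguesian spread has stabiliser $\GaL_2(E)$. For $\CU(1,b,q)$ it follows from Lemma~\ref{lem:small}, since $|A|\leq|C|-1=q^{d/2}$.

If $d=4$, then $G$ permutes the $\F_{q^2}$-subspaces of the codewords. When $D$ is a $1$-dimensional $\F_{q^2}$-subspace, $\gamma_D$ meets every codeword in an $\F_{q^2}$-subspace. For the other $2$-dimensional $D$ it does not. So $C_2$ is not an orbit.

If $d\geq5$, then $H$ is transitive on the vertices at distance $2$ from $\alpha$, and hence on the $2$-subspaces of $Y$. This gives $(q^{d-1}-1)/(q^2-1)\leq df$, so $(d,q)=(5,2)$ and $C=\CS(1,5,2)$.

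For this code, $\bH=\GaL_1(32)$ is transitive on the $155$ subspaces of $Y$ of dimension $2$, and on those of dimension $3$. The forms in $\widehat M$ are $\Tr(cxy)$ with $c\in E$. They restrict to all $8$ symmetric forms on a $2$-space, and to $32$ of the $64$ symmetric forms on a $3$-space. So $C_2$ is an orbit, and $H$ has at most two orbits on the vertices at distance $3$ from $\alpha$. One of these contains the vertices $\gamma_D$ with $\dim D=3$, which are at distance $2$ from $\alpha'$. The balls of radius $2$ about the codewords cover only $33\cdot1303$ of the $33\cdot2295$ vertices. Hence $C_3$ is non-empty and is an orbit.

Finally, let $\gamma$ be any generator. On $\gamma$, the form $\hB$ takes values in the $4$-dimensional space $\ker\Tr$. Compose it with a non-zero functional on this space. The result is an alternating form in odd dimension, so it has a non-zero radical vector $v$. The map $w\mapsto\hB(v,w)$ from $\gamma/\langle v\rangle$ to $\ker\Tr$ is then not surjective, and so not injective. Thus $\gamma$ meets the codeword $Ev$ in dimension at least $2$, and $\rho=3$.
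\end{proof}

Now let $b=3$. The codewords at distance $3$ from $\alpha$ are the $\widehat M$-images of the $\gamma_P$, where $P$ is an $E$-point of $\alpha'$. The neighbours of $\gamma_P$ at distance $2$ from $\alpha$ are the $\gamma_D$ with $D<P$. So, for $\dim D=2$ and $a\in M$,
\begin{equation}\label{eq:C1}
\begin{minipage}{0.85\textwidth}
$\gamma_D^a\in C_1$ if $D$ lies in an $E$-point and $a$ agrees on $D$ with an element of $\widehat M$, and $\gamma_D^a\in C_2$ otherwise.
\end{minipage}
\end{equation}

\begin{lemma}\label{lem:U3}
The code $\CU(m,3,q)$ has $\rho\geq2$. It is $2$-neighbour-transitive if and only if $m=1$, in which case $\rho=2$.
\end{lemma}

\begin{proof}
Let $D$ be a $2$-space inside an $E$-point. There are $|F_0|^4$ Hermitian forms on $D$, and $\widehat M$ supplies exactly $|F_0|^3$ of them. By \eqref{eq:C1}, $C_2$ contains a vertex with $\iota=m-1$. If $m\geq2$, it also contains a vertex $\gamma_D$ with $\iota=m-2$, so it is not an orbit.

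Let $m=1$. Then $\bH$ is transitive on the $2$-spaces $D$. The Hermitian forms on $D$, modulo those from $\widehat M$, make up a $1$-dimensional $F_0$-space. The similarities acting trivially on $\alpha'$ and as $F_0^*$ on $\alpha$ are transitive on its non-zero elements. So $C_2$ is an orbit.

On any generator $\gamma$, the map $v\mapsto\hB(v,v)$ is an $F_0$-quadratic map from a space of dimension $6$ to one of dimension $2$. By the Chevalley--Warning theorem it has a non-trivial zero $v$. Then $\gamma$ meets the codeword $Ev$, so $\rho=2$.
\end{proof}

\begin{lemma}\label{lem:S3}
The code $\CS(1,3,q)$ has $\rho=1$. For $m\geq2$, the code $\CS(m,3,q)$ is $2$-neighbour-transitive. It is then completely transitive if and only if $m=2$, in which case $\rho=3$.
\end{lemma}

\begin{proof}
Every symmetric form on a $2$-space $D$ is the restriction of an element of $\widehat M$. This is clear if $\dim_E(ED)=2$. Otherwise it holds because $1,\theta,\theta^2$ are independent over $F$ for $\theta\in E\setminus F$. By \eqref{eq:C1}, $C_2$ is empty if $m=1$. If $m\geq2$, then $C_2$ consists of the images of the $\gamma_D$ with $D$ spanned by two $E$-independent vectors. These form one orbit.

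Fix $\theta\in E\setminus F$. Call $D$ \emph{scattered} if it meets each $E$-point in dimension at most $1$. For such a $D$ we have $D\cap\theta D=0$, so the alternating form $\Tr_{E/F}(\theta\hB)$ has rank $2\dim D$ on $\gamma_D$. This form vanishes on every codeword. Hence $\gamma_D\in C_i$, where $i=\dim D$.

Suppose that $\dim D=3$ and $\dim_E(ED)=2$. A basis of $D$ satisfies one $E$-linear relation, unique up to scalars. The space $D$ is scattered exactly when the three coefficients form an $F$-basis of $E$. After a change of basis of $D$, these coefficients are $1,\theta,\theta^2$. So such scattered spaces exist, and they form one $\GL_m(E)$-orbit. They give vertices of $C_3$ with $\iota=m-2$. If $m\geq3$, three $E$-independent vectors give a vertex of $C_3$ with $\iota=m-3$, and so $C_3$ is not an orbit.

Let $m=2$, and let $\gamma$ be any generator. If $\gamma$ contains an $E$-point $P$, then $\gamma\in C\cup C_1$, by the case $m=1$ applied to $P^\perp/P$. Otherwise $E\gamma=V$, because $(E\gamma)^\perp$ is an $E$-subspace of $\gamma$.

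On $\gamma$, the form $\hB$ takes values in the $2$-dimensional space $\ker\Tr_{E/F}$, so it amounts to a pair of alternating $F$-forms. By Scharlau \cite{Scharlau}, a finite-dimensional space with two alternating forms, over any field, is the direct sum of two subspaces that are totally isotropic for both. The $E$-spans of these two subspaces are opposite codewords. Applying an isometry of $\hB$, and interchanging the summands if necessary, we may assume that $\gamma=\gamma_D$ with $\dim D\leq3$. Thus $\rho=3$.

If $\dim D=3$ and $D$ meets an $E$-point $P$ in dimension at least $2$, then $\gamma_D$ is within distance $2$ of the codeword $\gamma_P$. So the vertices of $C_3$ all come from scattered $3$-spaces, and $C_3$ is an orbit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ct}]
A completely transitive or $2$-neighbour-transitive code is neighbour-transitive, and so appears in Theorem~\ref{thm:main}. If $b\geq4$ then $\rho\geq2$, and Lemma~\ref{lem:b4} applies. If $b=3$, the result follows from Lemmas~\ref{lem:U3} and~\ref{lem:S3}.
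\end{proof}

\end{document}
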